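# A short proof that random sets are quasiminimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Cholak and Igusa on the level of randomness that ensures quasiminimality in the coarse and generic degrees. This includes the parts that their paper imports from Hirschfeldt, Jockusch, Kuyper and Schupp. The uniform case reduces to one measure inequality. In the nonuniform case, an elementary cancellation lemma and the zero–one law replace van Lambalgen's theorem and the theory of $K$-triviality. The proof also shows that every 1-random set is quasiminimal in the uniform dense degrees.

## 1. Introduction

We prove the following theorem [CI, Theorem 6.5]. Definitions are in Section 2.

**Theorem.**

- **(a)** Every 1-random set is quasiminimal in the cofinite, mod-finite, uniform generic and uniform coarse degrees.
- **(b)** Every weakly 2-random set is quasiminimal in the nonuniform generic and nonuniform coarse degrees.
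- **(c)** No $\Delta^0_2$ 1-random set is quasiminimal in the nonuniform generic or nonuniform coarse degrees.

### Previous proofs

Part (a) is due to Cholak and Igusa [CI, Proposition 5.4]. They pass to time-independent functionals and analyse halting, agreement and disagreement "towers". They then transfer the result between degree structures using theorems of Dzhafarov and Igusa [DI].

The coarse case of (b) is due to Hirschfeldt, Jockusch, Kuyper and Schupp [HJKS, Corollary 3.3]. Its proof combines five results:

1. a compactness theorem for cone-avoiding descriptions;
2. van Lambalgen's theorem;
3. every base for 1-randomness is $K$-trivial [HNS];
4. every $K$-trivial set is $\Delta^0_2$;
5. no weakly 2-random set computes a noncomputable $\Delta^0_2$ set [DNWY].

The generic case of (b) is due to Cholak, Hirschfeldt and Igusa [CI, Theorem 6.3]. It uses results 2–5, a forcing with partial oracles, and a relativization of (a). Part (c) is from [HJKS].

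Astor, Hirschfeldt and Jockusch [AHJ] built on these arguments to extend (b) and (c) to the nonuniform dense and effective dense degrees, and (a) to the uniform effective dense degrees. I know of no later simplification.

### What is new

- In (a), the towers are replaced by inequality (2) below. No normal form for functionals and no transfer theorem is needed.
- In (b), one argument treats the coarse and generic cases together. It uses neither (a) nor any of results 1–5. The new ingredient is Lemma 5, a short lemma about arbitrary Turing functionals.
- All three proofs also cover dense and effective dense reducibility. In particular, **every 1-random set is quasiminimal in the uniform dense degrees**, a case missing from the corresponding statement in [AHJ].

I include a direct proof of (c) so that no part of the theorem is imported, and claim no new method there.

## 2. Preliminaries

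We identify sets with binary sequences. The fair-coin measure on $2^\omega$ is $\mu$, and $[\sigma]$ is the cylinder of a string $\sigma$. A set is *weakly 2-random* if it lies in no null $\Pi^0_2$ class. Such a set is 1-random, and a 1-random set lies in no null $\Pi^0_1$ class.

Besides classical measure and category, we use two textbook facts [DH].

- **Solovay.** If the classes $S_e$ are uniformly $\Sigma^0_1$ and $\sum_e\mu(S_e)<\infty$, then a 1-random set lies in only finitely many of them.
- **De Leeuw–Moore–Shannon–Shapiro; Sacks.** If $B$ is noncomputable and $\Psi$ is a Turing functional, then $\{X:\Psi^X=B\}$ is null.

### Descriptions and reducibilities

A *dense description* of $A$ is a partial function that is defined and agrees with $A$ on a set of density 1. It is

- *generic* if it is never wrong;
- *coarse* if it is total;
- *cofinite* if it is never wrong and has cofinite domain;
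- *mod-finite* if it is total and wrong only finitely often.

Let $X_D$ be $X$ with the bits at positions in $D$ replaced by a blank $\square$. The *effective dense* descriptions of $A$ are the $A_D$ with $D$ of density 0. They become dense descriptions when blanks are read as undefined.

A partial function is presented to a machine by an oracle that lists its graph with arbitrary delays, as in [CI]. For each type of description, $C\le A$ *uniformly* if one Turing functional turns every presentation of a description of $A$ of that type into a description of $C$ of that type. For *nonuniform* reducibility, the functional may depend on the oracle. Our proofs also work for the definitions by enumeration operators used in [AHJ].

Put
$$J_n=\{(2j+1)2^n:j\in\omega\},\qquad \mathcal R(B)=\bigcup_{n\in B}J_n,\qquad \mathcal E(B)=\bigcup_{p\in\mathcal R(B)}[2^p,2^{p+1}).$$
The *representative* of $B$ is $\mathcal R(B)$ in the cofinite and mod-finite degrees, and $\mathcal E(B)$ in the others. A set $A$ is *quasiminimal* if $A\not\le\emptyset$ and every $B$ whose representative is reducible to $A$ is computable.

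### Codes

Call a partial function $g$ a *code for $B$* if $g(p)=\mathcal R(B)(p)$ for all but finitely many $p$. Every presentation of a code for $B$ computes $B$: to find $B(n)$, read $g(p)$ for some $p\in J_n$ beyond the finitely many exceptions.

Cofinite and mod-finite descriptions of $\mathcal R(B)$ are codes for $B$. A dense description $f$ of $\mathcal E(B)$ uniformly yields one by voting: let $g(p)=v$ if $f$ takes the value $v$ on more than half of $[2^p,2^{p+1})$. If $f$ is never wrong, neither is $g$.

### Random sets have nonzero degree

**Lemma 1.** Let $A$ be 1-random, and let $f_e$ be uniformly partial computable functions. For all but finitely many $e$, the function $f_e$ agrees with $A$ on at most $2e/3$ numbers below $e$.

*Proof.* The class of $X$ that agree with $f_e$ on more than $2e/3$ numbers below $e$ is $\Sigma^0_1$, uniformly in $e$. By Hoeffding's inequality its measure is at most $\exp(-e/18)$. Apply Solovay's fact. ∎

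Taking all $f_e$ equal shows that $A$ has no partial computable dense description. Hence $A\not\le\emptyset$ in each of our reducibilities. For (a) and (b), it remains to show that $B$ is computable whenever its representative reduces to $A$.

### Decoders

A *decoder for $B$ at $A$* is a family of uniformly $\Sigma^0_1$ classes $U_{n,v}$, for $n\in\omega$ and $v\in\{0,1\}$, such that
$$A\in U_{n,v}\iff B(n)=v.$$
It *tolerates* a finite set $S$ if $A\triangle S\in U_{n,B(n)}$ for all $n$. We allow $A\triangle S$ to lie in $U_{n,1-B(n)}$ as well.

For any decoder, the class
$$M=\bigcup_n\,(U_{n,0}\cap U_{n,1})\tag{1}$$
is $\Sigma^0_1$ and does not contain $A$.

## 3. The uniform case

The next lemma is Kučera's effective zero–one law, with the proof given in [BDHMS, §2.1]. A version is also the first step of the argument in [CI].

**Lemma 2.** If a $\Sigma^0_1$ class $U$ contains every finite variant of a 1-random set $A$, then $\mu(U)=1$.

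*Proof.* Suppose $\mu(U)<q<1$ with $q$ rational. The classes
$$U^\sigma=\{\sigma Y:\ \tau Y\in U\text{ for every }\tau\text{ of length }|\sigma|\}$$
are uniformly $\Sigma^0_1$, and $A\in U^\sigma$ whenever $\sigma\prec A$. For strings of a fixed length, these classes are disjoint subsets of $U$ of equal measure. So $\mu(U^\sigma)\le q2^{-|\sigma|}$.

Let $T_0=2^\omega$. Given $T_r$, effectively write it as a disjoint union of cylinders, and replace each $[\sigma]$ by $U^\sigma$ to obtain $T_{r+1}$. The $T_r$ are uniformly $\Sigma^0_1$, contain $A$, and satisfy $\mu(T_r)\le q^r$. This contradicts 1-randomness. ∎

**Proposition 3.** If $A$ is 1-random and some decoder for $B$ at $A$ tolerates every finite set, then $B$ is computable.

*Proof.* The complement of $M$ is a $\Pi^0_1$ class containing $A$, so there is a rational $q$ with $\mu(M)<q<1$. By Lemma 2, $\mu(U_{n,B(n)})=1$. Therefore
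$$\mu(U_{n,1-B(n)})=\mu(U_{n,0}\cap U_{n,1})\le\mu(M)<q.\tag{2}$$
To compute $B(n)$, enumerate $U_{n,0}$ and $U_{n,1}$ until one of them has measure greater than $q$. ∎

**Proof of (a).** Suppose the representative of $B$ reduces uniformly to $A$. Follow the reduction by voting if the representative is $\mathcal E(B)$. This gives one procedure that turns each description of $A$ of the relevant type into a code for $B$. We run it on oracles that supply their answers without delay, and obtain a decoder tolerating every finite set.

*Mod-finite, coarse and dense reducibility.* Let $g^X$ be the output on oracle $X$. Every finite variant $X$ of $A$ is a description of $A$, so $g^X$ is a code for $B$. Fix $p_0$ such that $g^A$ is correct from $p_0$ on. Then
$$U_{n,v}=\{X:\ g^X(p)=v\text{ for some }p\in J_n\text{ with }p\ge p_0\}$$
is the required decoder.

*Cofinite, generic and effective dense reducibility.* Let $g^X_m$ be the output on $X$ with its first $m$ bits withheld. Each $g^A_m$ is a code for $B$ that is never wrong. If $X$ is a finite variant of $A$, then $g^X_m=g^A_m$ for large $m$. So
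$$U_{n,v}=\{X:\ g^X_m(p)=v\text{ for some }m\text{ and some }p\in J_n\}$$
is the required decoder.

In both cases $B$ is computable by Proposition 3. ∎

## 4. The nonuniform case

For $k\ge1$ and $i<k$, let $I^k_i=\{rk+i:r\ge1\}$. These $k$ sets partition $[k,\infty)$. The use of residue classes comes from [HJKS].

We first obtain a decoder. The following Baire category argument plays the role of the finite-extension and forcing arguments in [HJKS] and [CI].

**Lemma 4.** Suppose $B\le_T A_D$ for every $D$ of density 0. Then for some $k$, there is a decoder for $B$ at $A$ that tolerates every finite subset of each $I^k_i$.

*Proof.* Give the family $\mathcal Z$ of density-0 sets the metric
$$d(D,E)=\sup_{t\ge1}\frac{|(D\triangle E)\cap[0,t)|}{t}.$$
Sets at distance less than $1/t$ agree below $t$. Thus a Cauchy sequence has a pointwise limit. It converges to that limit in $d$, and so the limit has density 0. Hence $\mathcal Z$ is complete. The finite sets are dense in $\mathcal Z$, since each $D\in\mathcal Z$ is the limit of the sets $D\cap[0,t)$.

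By the Baire category theorem, there is a functional $\Phi$ such that $\{D:\Phi^{A_D}=B\}$ is dense in some open ball $O$. We may assume that $O$ has a finite set $F$ as its centre and has radius $2/k$.

The sets $O_{n,v}=\{D\in O:\Phi^{A_D}(n)=v\}$ are open, because computations have finite use. Consequently $O_{n,B(n)}$ is open and dense in $O$, while $O_{n,1-B(n)}$ is empty. Put
$$U_{n,v}=\{X:\ \Phi^{X_D}(n)=v\text{ for some finite }D\in O\}.$$
These classes are uniformly $\Sigma^0_1$, since membership of a finite set in $O$ is decidable. Also $A\notin U_{n,1-B(n)}$.

Let $S\subseteq I^k_i$ be finite, possibly empty. Since $d(F\cup S,F)\le1/k$, the open set $\{D\in O:S\subseteq D\}$ is nonempty. Its intersection with $O_{n,B(n)}$ is therefore nonempty and open, and so contains a finite $D$. As $(A\triangle S)_D=A_D$, we get $A\triangle S\in U_{n,B(n)}$. ∎

A *fibre* of a $\{0,1\}$-valued Turing functional $\Psi$ is a class $\{X:\Psi^X=C\}$ with $C\in2^\omega$. The next lemma takes the place of the "hungry sets" construction of [HNS], which also allocates disjoint sets of oracles to outputs. Our allocation rule is borrowed from the frequent-items algorithm of Misra and Gries [MG]: repeatedly cancel equal amounts of $N$ different values.

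**Lemma 5 (cancellation).** If $\Psi^A$ is total and noncomputable, then $A$ lies in a $\Pi^0_2$ class $P$ that meets every fibre of $\Psi$ in a null set.

*Proof.* Say that strings $\rho,\rho'$ *split* if $\Psi^\rho(n)$ and $\Psi^{\rho'}(n)$ are defined and different for some $n$. In that case $[\rho]$ and $[\rho']$ are disjoint, and no fibre meets both.

Uniformly in $N\ge2$, we enumerate a $\Sigma^0_1$ class $G_N$. Go through all $N$-tuples $(\rho_1,\dots,\rho_N)$ of pairwise splitting strings. At each tuple, let $G$ be the clopen set enumerated so far, and let
$$\delta=\min_j\mu([\rho_j]\setminus G).$$
For each $j$, enumerate a clopen subset of $[\rho_j]\setminus G$ of measure exactly $\delta$. After this step, some $[\rho_j]$ has been enumerated entirely. Two properties follow.

1. *Every fibre meets $G_N$ in measure at most $1/N$.* Each step adds $N$ new disjoint pieces of equal measure, and a fibre meets at most one of them.
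2. *Fewer than $N$ fibres meet the complement of $G_N$.* Points from $N$ different fibres have pairwise splitting initial segments, so one of these points is enumerated.

If $A$ lies in every $G_N$, take $P=\bigcap_N G_N$ and use property 1.

Otherwise fix $N$ with $A\notin G_N$. By property 2, for a long enough $\sigma\prec A$, the $\Pi^0_1$ class $P=[\sigma]\setminus G_N$ meets no fibre except the one containing $A$. That fibre is null, since $\Psi^A$ is noncomputable. ∎

**Proposition 6.** Let $A$ be weakly 2-random and $k\ge1$. If some decoder for $B$ at $A$ tolerates every finite subset of each $I^k_i$, then $B$ is computable.

*Proof.* Write $I_i$ for $I^k_i$. Let $\Psi^X(n)$ be the first $v$ for which $X$ is seen to enter $U_{n,v}$. Then $\Psi^A=B$. With $M$ as in (1), define the $\Pi^0_2$ classes
$$V^i_{n,v}=\{X:\ X\triangle S\in U_{n,v}\text{ for every finite }S\subseteq I_i\},$$
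$$Q=\Big(\bigcap_n\bigcap_{i<k}\big(V^i_{n,0}\cup V^i_{n,1}\big)\Big)\setminus M.$$
By hypothesis $A\in Q$. Since $V^i_{n,v}\subseteq U_{n,v}$ and $Q$ misses $M$, the functional $\Psi$ is total on $Q$, and
$$\Psi^X(n)=v\iff X\in V^i_{n,v}\qquad\text{for all }X\in Q\text{ and }i<k.\tag{3}$$

Suppose $B$ is noncomputable, and take $P$ from Lemma 5. The $\Pi^0_2$ class $P\cap Q$ contains $A$, so it has positive measure. By the Lebesgue density theorem, it has relative measure greater than $1-\frac1{k+1}$ in some $[\sigma]$ with $|\sigma|\ge k$.

Choose $X$ and $Y$ independently and uniformly from $[\sigma]$. For $0\le i\le k$, let $H_i$ agree with $Y$ on $I_0\cup\dots\cup I_{i-1}$ and with $X$ elsewhere. Then $H_0=X$ and $H_k=Y$, and each $H_i$ is uniformly distributed on $[\sigma]$. By the union bound, with positive probability all the $H_i$ lie in $P\cap Q$.

Fix $i<k$. The sequences $H_i$ and $H_{i+1}$ agree outside $I_i$. Given these common bits, they are independent and identically distributed, with fair independent bits on $I_i\setminus[0,|\sigma|)$. The class $V^i_{n,v}$ is invariant under finite changes on $I_i$, so its conditional probability is 0 or 1 by Kolmogorov's zero–one law. Hence, almost surely,
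$$H_i\in V^i_{n,v}\iff H_{i+1}\in V^i_{n,v}\qquad\text{for all }n\text{ and }v.$$

By (3), with positive probability we therefore have $Y\in P$ and
$$\Psi^X=\Psi^{H_0}=\Psi^{H_1}=\dots=\Psi^{H_k}=\Psi^Y\in2^\omega.$$
But for each fixed $X$, this event confines $Y$ to the intersection of $P$ with one fibre, which is null. This contradicts Fubini's theorem. ∎

**Proof of (b).** Suppose $\mathcal E(B)\le A$ in the nonuniform generic, coarse, dense or effective dense sense. Let $D$ have density 0. Then $A_D$ computes a description of $A$ of the relevant type: leave the blanks unanswered, fill them with 0, or keep them, as appropriate. So $A_D$ computes a dense description of $\mathcal E(B)$, hence a code for $B$, and hence $B$. By Lemma 4 and Proposition 6, $B$ is computable. ∎

## 5. The $\Delta^0_2$ case

We adapt Kučera's construction of a simple set below a $\Delta^0_2$ random set [K].

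**Proof of (c).** Let $A$ be 1-random with a computable approximation $(A_s)$. We build a noncomputable c.e. set $B$ that is computable from every presentation of every dense description of $A$. Each such oracle then computes all of $\mathcal E(B)$. Thus $\mathcal E(B)\le A$ in all four nonuniform reducibilities, and $A$ is not quasiminimal.

*Construction.* Let $W_e$ be the $e$th c.e. set. At stage $s$, consider each $e<s$ that has not yet acted. Suppose some $x\in W_{e,s}$ satisfies
$$2e<x\le s\qquad\text{and}\qquad A_x{\upharpoonright}e=A_{x+1}{\upharpoonright}e=\dots=A_s{\upharpoonright}e.$$
Then $e$ *acts*: it enumerates the least such $x$ into $B$ and defines $\sigma_e=A_s{\upharpoonright}e$.

*$B$ is noncomputable.* Each $e$ enumerates at most one number, which exceeds $2e$. So $B$ is coinfinite. If $W_e$ is infinite then $e$ acts, because $A_s{\upharpoonright}e$ is eventually constant. Hence $B$ is simple.

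*Every dense description $f$ of $A$ computes $B$.* Regard $\sigma_e$ as the empty function if $e$ never acts. By Lemma 1 and the choice of $f$, there is $e_0$ such that for all $e\ge e_0$:

- $\sigma_e$ agrees with $A$ on at most $2e/3$ numbers below $e$;
- $f$ agrees with $A$ on more than $5e/6$ numbers below $e$.

Given $x$, use the enumeration of $f$ to search for $t\ge x$ such that, for every $e$ with $e_0\le e<x$, the function $f$ agrees with $A_t$ on more than $5e/6$ numbers below $e$. Every large $t$ qualifies, so the search halts.

For each of these $e$, the sets $A_t$ and $A$ agree on more than $2e/3$ numbers below $e$. Therefore $\sigma_e\ne A_t{\upharpoonright}e$. But if some $e\ge e_0$ enumerated $x$ at a stage $s\ge t$, the construction would give $e<x$ and $\sigma_e=A_t{\upharpoonright}e$.

So, apart from the finitely many numbers enumerated by indices $e<e_0$, we have $x\in B$ exactly when $x$ is enumerated before stage $t$. This computes $B$. ∎
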